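\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\Qhat}{\widehat{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\norm}[1]{\|#1\|_\infty}

\begin{document}

\title{A short proof of the time-uniform\\
  Dvoretzky--Kiefer--Wolfowitz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Howard and Ramdas proved a finite law of the iterated logarithm for the
  empirical distribution function, which gives confidence sequences for all
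  quantiles at once. Their proof combines Massart's sharp form of the
  Dvoretzky--Kiefer--Wolfowitz inequality, a maximal inequality for the
  empirical process, and a union bound over geometric epochs. We derive the
  theorem from two applications of Ville's inequality and elementary calculus.
  The first application proves Massart's bound in half a page, with an explicit
  parameter in place of the saddle-point arguments of recent proofs. The second
  treats all sample sizes with a single martingale. It needs no epochs and no
  tuning parameter, and it lowers the constant in the theorem from 1612 to 75.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An analyst who watches a stream of i.i.d.\ observations may want a band around
the empirical distribution function $\Fhat_t$ that contains the true
distribution function $F$ at every sample size $t$. Such a band lets the analyst
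choose both the quantile of interest and the moment to stop after looking at the
data. \Citet[Theorem 2]{HR} showed that a band of radius
$O(\sqrt{t^{-1}\log\log t})$ suffices, with explicit constants: for every
$m \geq 1$ and $C \geq 7$,
\begin{equation}\label{eq:HR}
  \P\left(\exists t \geq m: \norm{\Fhat_t - F}
    > 0.85\sqrt{\frac{\log\log(et/m) + C}{t}}\right) \leq 1612\,e^{-1.25C}.
\end{equation}
Their theorem also says that, with any $A > 1/\sqrt2$ in place of $0.85$ and any
$C > 0$, the boundary is almost surely crossed only finitely often. This
time-uniform version of the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality
underlies their iterated-logarithm confidence sequence for all quantiles, their
sequential Kolmogorov--Smirnov tests, and their sample complexity bound for
best-arm identification.

In this paper we give a simpler proof of both parts of the theorem. It has the
following properties.
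\begin{enumerate}
\item[(P1)] \textbf{No empirical process theory}: apart from calculus, we use
  only Jensen's and Ville's inequalities. In particular, we prove the sharp
  fixed-sample DKW inequality along the way.
\item[(P2)] \textbf{No epochs}: we write down one nonnegative random variable
  $Z$ of small mean whose conditional expectation is at least two whenever the
  boundary is crossed. There is no union bound over time and nothing to
  optimize.
\item[(P3)] \textbf{Better constants}: we obtain \eqref{eq:HR} with 75 in place
  of 1612, for every $C > 0$. The same argument applies to general monotone
  boundaries.
\end{enumerate}

\subsection{Related work}\label{sec:related}

The fixed-sample inequality is due to \citet{DKW}, and its sharp constant to
\citet{massart}, whose proof is long and computational. \Citet{reeve} found a
much shorter proof based on a binomial martingale with a free parameter
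$\lambda$, and obtained a suitable $\lambda$ from an implicit function lemma and
a fixed-point argument. The simplest proof we know of is that of
\citet{leboudec}. It uses a discrete version of the same martingale, verifies
quasi-concavity in one variable and quasi-convexity in the other, and then
applies Sion's minimax theorem and Pinsker's inequality. The martingale in our
Lemma~\ref{th:dkw} is theirs. Our contribution to that lemma is a change of
variable which makes the problem convex and gives $\lambda$ by a formula. The
usual calculation of \citet{hoeffding} then finishes the proof, and no saddle
point is needed.

The asymptotic law of the iterated logarithm (LIL) for $\norm{\Fhat_t - F}$ is
due to \citet{smirnov}, and \citet{chung} refined it to an integral test. For
their non-asymptotic version, \citet{HR} apply a maximal inequality of
\citet{james} and \citet[Inequality 13.2.1]{SW} on each of a sequence of
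geometric epochs, invoke Massart's theorem, sum, and tune the epoch length.
\Citet{MR} reach a sequential DKW inequality through reverse submartingales,
again with epochs and with a fixed-sample concentration bound as input, and
\citet{maillard} gives bands over subintervals. Other time-uniform bands adapt
to the variance \citep{CFR} or allow dependent data \citep{MH,HZR}, but are not
shown to attain the iterated-logarithm rate.

Our treatment of time combines several old ideas. Submartingale properties of
norms of the empirical process are classical; see \citet{wellner}. Controlling a
moving boundary by a weighted sum over future times goes back to \citet{hajek}.
Positive parts serve as test functions in place of exponentials in
\citet{bentkus}, and \citet{KZ} use them, together with epochs, to build
confidence sequences for means. Integrating where one might take a union bound
is the principle behind the method of mixtures \citep{RS}. We have not seen the
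random variable \eqref{eq:Z} or the resulting bound \eqref{eq:general}
elsewhere.

\subsection{Paper outline}

Section~\ref{sec:warmup} illustrates our handling of time in the easiest case.
Section~\ref{sec:uniform} states the theorem and its corollaries, and
Section~\ref{sec:comparison} compares constants. The whole proof is in
Section~\ref{sec:proofs}. The appendix justifies the comparison and is not needed
for the theorem.

\section{Warmup: a flat boundary on a finite horizon}\label{sec:warmup}

Let $X_1, X_2, \dots$ be i.i.d.\ real random variables, and write
$\Fcal_t := \sigma(X_1,\dots,X_t)$, $S_t := t(\Fhat_t - F)$ and
$W_t := 2\norm{S_t}^2/t$. The DKW inequality says that
$\P(W_n > w) \leq 2e^{-w}$. Fix a horizon $n$ and a level $w > 0$, and consider
\[
  Z := (W_n - w + 1)_+, \qquad \text{where } y_+ := \max(y,0).
\]
Integrating the tail bound gives $\E Z \leq 2e^{1-w}$. On the other hand,
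suppose that $\norm{S_t} \geq \sqrt{nw/2}$ at some time $t \leq n$. The later
increments have mean zero, so Jensen's inequality gives
$\E(W_n \mid \Fcal_t) \geq w$, and then $\E(Z \mid \Fcal_t) \geq 1$. Ville's
inequality for the martingale $\E(Z \mid \Fcal_t)$ yields
\[
  \P\left(\exists t \leq n: \norm{S_t} \geq \sqrt{nw/2}\right) \leq 2e^{1-w}.
\]
For a curved boundary on an infinite horizon, we will integrate variables like
$Z$ over all horizons and repeat this argument.

\section{Confidence sequences for the distribution function and its quantiles}
\label{sec:uniform}

Let $(X_i)_{i=1}^\infty$ be i.i.d.\ in a complete, totally ordered set $\Xcal$,
and put $F(x) := \P(X_1 \leq x)$ and
$\Fhat_t(x) := t^{-1}\sum_{i=1}^t \ind{X_i \leq x}$. We do not assume that $F$ is
continuous. We adopt the usual measurability convention that the supremum
$\norm{\Fhat_t - F}$ may almost surely be computed over a fixed countable set
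$\Xcal_0 \subseteq \Xcal$.\footnote{For $\Xcal \subseteq [-\infty,\infty]$ this
  is automatic, by right-continuity. On abstract ordered sets some such
  convention is implicit in any DKW inequality: on the ordinal interval
  $[0,\omega_1]$, the law giving mass zero to countable sets and one to their
  complements has $\norm{\Fhat_t - F} = 1$ for all $t$.}
The letter $t$ always denotes an integer, while $m$ and $s$ may be real.

\begin{theorem}[Finite LIL for the empirical distribution function]
  \label{th:main}
  Fix $m \geq 1$, $A > 1/\sqrt2$ and $C > 0$. Put $a := 2A^2$ and
  $g_t := A\sqrt{t^{-1}(\log\log(et/m) + C)}$ for $t \geq m$. Then
  \begin{equation}\label{eq:main}
    \P\left(\exists t \geq m: \norm{\Fhat_t - F} > g_t\right)
    \leq \beta_{A,C}
    := e^{2-aC}\left(1 + \frac{aC}{a-1} + \frac{a}{(a-1)^2}\right).
  \end{equation}
  For $A = 0.85$ the right-hand side is at most $75e^{-1.25C}$. Moreover, for
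  all $m$, $A$ and $C$ as above,
  \begin{equation}\label{eq:io}
    \P\left(\norm{\Fhat_t - F} > g_t \text{ infinitely often}\right) = 0.
  \end{equation}
\end{theorem}

This contains both assertions of \citet[Theorem 2]{HR}. We prove it in
Section~\ref{sec:proof_main} as a case of a bound for general boundaries. The
two corollaries drawn by Howard and Ramdas follow at once. For the first, let
$A \downarrow 1/\sqrt2$ along a sequence in \eqref{eq:io}.

\begin{corollary}[\citealp{smirnov}]
  Almost surely,
  $\limsup_{t\to\infty} \sqrt{2t/\log\log t}\,\norm{\Fhat_t - F} \leq 1$.
\end{corollary}

For the second, let $Q(p) := \sup\{x : F(x) \leq p\}$ and
$Q^-(p) := \sup\{x : F(x) < p\}$, with $\sup\emptyset := \inf\Xcal$, and define
$\Qhat_t$ and $\Qhat_t^-$ in the same way from $\Fhat_t$. If
$\norm{\Fhat_t - F} \leq g_t$, then $\{\Fhat_t < p - g_t\} \subseteq \{F < p\}$
and $\{F \leq p\} \subseteq \{\Fhat_t \leq p + g_t\}$. Taking suprema gives the
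following.

\begin{corollary}[Confidence sequence for all quantiles]
  With probability at least $1 - \beta_{A,C}$,
  \[
    \Qhat_t^-(p - g_t) \leq Q^-(p) \leq Q(p) \leq \Qhat_t(p + g_t)
    \quad \text{for all } t \geq m \text{ and } p \in (0,1).
  \]
\end{corollary}

\section{Comparison of bounds}\label{sec:comparison}

In the course of their proof, \citet[Theorem 4]{HR} bound the probability in
\eqref{eq:main} by
\begin{equation}\label{eq:alpha}
  \alpha_{A,C} := \inf_\eta\, 4e^{-\gamma^2 C}
    \left(1 + \frac{1}{(\gamma^2 - 1)\log\eta}\right),
  \qquad
  \gamma := \sqrt{\frac{2}{\eta}}\left(A - \sqrt{\frac{2(\eta-1)}{C}}\right),
\end{equation}
where the infimum runs over those $\eta \in (1, 2A^2)$ for which $\gamma > 1$.
For $A = 0.85$ and error probability $0.05$, they find numerically that
$C \approx 8.12$ is required. The closed form \eqref{eq:main} allows $C = 5.75$.
The general comparison is as follows.

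\begin{proposition}\label{th:compare}
  Let $m \geq 1$, $A > 1/\sqrt2$ and $C > 0$.
  \begin{enumerate}
  \item[(a)] If $C \geq 1/2$ or $A \leq 4/3$, then
    $\beta_{A,C} \leq \alpha_{A,C}$.
  \item[(b)] In all cases, the probability in \eqref{eq:main} is at most
    $\frac47\alpha_{A,C}$.
  \end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{sec:additional}. By part (a),
Theorem~\ref{th:main} also implies the optimized bound \eqref{eq:alpha}, unless
both $A > 4/3$ and $C < 1/2$. In that corner $\beta_{A,C}$ can be the larger of
the two. Part (b) covers it by changing the random variable $Z$ to a sum over
the epochs of Howard and Ramdas.

\section{Proofs}\label{sec:proofs}

We use the inequality of \citet{ville} in the following form: if
$(M_j)_{j \geq 0}$ is a nonnegative martingale and $u > 0$, then
$\P(\exists j: M_j \geq u) \leq \E M_0/u$. We apply it once in space and once in
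time.

\subsection{A fixed sample size}\label{sec:proof_dkw}

\begin{lemma}[\citealp{massart}]\label{th:dkw}
  For every integer $n \geq 1$ and every $\epsilon > 0$,
  $\P(\norm{\Fhat_n - F} > \epsilon) \leq 2e^{-2n\epsilon^2}$.
\end{lemma}

\begin{proof}
  Let $\Xcal = B_0 \supseteq B_1 \supseteq \dots \supseteq B_k$ be measurable
  sets, and put $p_j := \P(X_1 \in B_j)$ and
  $N_j := \sum_{i=1}^n \ind{X_i \in B_j}$. It suffices to show that
  \begin{equation}\label{eq:chain}
    \P\big(\exists j: N_j \geq n(p_j + \epsilon)\big) \leq e^{-2n\epsilon^2}.
  \end{equation}
  Indeed, we may apply \eqref{eq:chain} to the sets $\{x' : x' \leq x\}$ with
  $x$ in a finite subset of $\Xcal_0$, and separately to their complements, and
  then let the finite subset increase to $\Xcal_0$. Null sets almost surely
  contain no observations, so we may assume that every $p_j$ is positive.

  For $\lambda > 0$, let $M_j := (1 + \lambda/p_j)^{N_j}$. Given
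  $N_0, \dots, N_j$, the count $N_{j+1}$ is binomial with $N_j$ trials and
  success probability $p_{j+1}/p_j$. Hence
  \[
    \E(M_{j+1} \mid N_0, \dots, N_j)
    = \left(1 + \frac{p_{j+1}}{p_j}\cdot\frac{\lambda}{p_{j+1}}\right)^{N_j}
    = M_j,
  \]
  and $M_0 = (1+\lambda)^n$. By Ville's inequality, the probability in
  \eqref{eq:chain} is at most
  \begin{equation}\label{eq:exponent}
    \exp\Big\{n\Big[\log(1+\lambda) - \inf_{p > 0} h(p)\Big]\Big\},
    \qquad \text{where } h(p) := (p + \epsilon)\log(1 + \lambda/p).
  \end{equation}

  To choose $\lambda$, substitute $y = \log(1 + \lambda/p)$, so that
  $p = \lambda/(e^y - 1)$ and
  \[
    h(p) = \lambda\varphi(y) + \epsilon y,
    \qquad \text{where } \varphi(y) := \frac{y}{e^y - 1}.
  \]
  The function $\varphi$ is decreasing and convex on $(0,\infty)$, since
  \[
    \varphi'(y) = \frac{e^y(1 - y - e^{-y})}{(e^y - 1)^2} < 0,
    \qquad
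    \varphi''(y) = \frac{e^y(e^y + 1)}{(e^y - 1)^3}\big(y - 2\tanh(y/2)\big) > 0.
  \]
  Set $\theta := 4\epsilon$ and $\lambda := -\epsilon/\varphi'(\theta) > 0$. The
  convex function $\lambda\varphi(y) + \epsilon y$ then has zero derivative at
  $y = \theta$, so that
  \[
    \inf_{p > 0} h(p) = (q + \epsilon)\theta,
    \qquad \text{where } q := \lambda/(e^\theta - 1).
  \]
  Finally, $\psi(y) := \log(1 + q(e^y - 1))$ satisfies $\psi(0) = 0$,
  $\psi'(0) = q$ and $\psi'' = \psi'(1 - \psi') \leq 1/4$ on $[0,\infty)$. This
  is Hoeffding's calculation, and it is valid for every $q > 0$. Thus
  $\log(1 + \lambda) = \psi(\theta) \leq q\theta + \theta^2/8$, and the bracket
  in \eqref{eq:exponent} is at most
  $\theta^2/8 - \epsilon\theta = -2\epsilon^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof_main}

The argument is clearest for a general boundary.

\begin{theorem}\label{th:general}
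  Let $m \geq 1$, and let $\ell: [m,\infty) \to (0,\infty)$ be nondecreasing and
  continuously differentiable. Then
  \begin{equation}\label{eq:general}
    \P\left(\exists t \geq m:
      \norm{\Fhat_t - F} \geq \sqrt{\frac{\ell(t)}{2t}}\right)
    \leq e^2\left(e^{-\ell(m)}
      + \int_m^\infty \ell(s)e^{-\ell(s)}\,\frac{ds}{s}\right).
  \end{equation}
\end{theorem}

\begin{proof}
  We may assume that the right-hand side is finite. Write
  $\Fcal_t := \sigma(X_1, \dots, X_t)$ and, for real $s \geq 1$,
  \[
    S_s(x) := \sum_{i \leq s}\big(\ind{X_i \leq x} - F(x)\big),
    \qquad W_s := 2\norm{S_s}^2/s.
  \]
  The event in \eqref{eq:general} is that $W_t \geq \ell(t)$ for some
  $t \geq m$. We need two facts:
  \begin{equation}\label{eq:facts}
    \E(W_s - w)_+ \leq 2e^{-w} \quad (w \in \mathbb{R}),
    \qquad
    \E(W_s \mid \Fcal_t) \geq \frac{t}{s}W_t \quad (s \geq t).
  \end{equation}
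  For the first, $W_s \leq W_{\lfloor s\rfloor}$ and Lemma~\ref{th:dkw} give
  $\P(W_s > u) \leq 2e^{-u}$, a bound which is trivial for $u \leq 0$; integrate
  over $u > w$. For the second, the increments of $S$ are independent and
  centered, so
  $\E(\norm{S_s}^2 \mid \Fcal_t) \geq \E(S_s(x)^2 \mid \Fcal_t) \geq S_t(x)^2$
  for each $x \in \Xcal_0$.

  Now define
  \begin{equation}\label{eq:Z}
    c(s) := \ell(s) + \int_m^s \ell(u)\,\frac{du}{u},
    \qquad
    Z := \int_m^\infty \big(W_s - \ell(s) + 2\big)_+\,c'(s)\,ds.
  \end{equation}
  The function $c$ increases to infinity. By the first fact in
  \eqref{eq:facts},
  \begin{equation}\label{eq:EZ}
    \E Z \leq 2e^2\int_m^\infty e^{-\ell(s)}
      \left(\ell'(s) + \frac{\ell(s)}{s}\right)ds
    \leq 2e^2\left(e^{-\ell(m)}
      + \int_m^\infty \ell(s)e^{-\ell(s)}\,\frac{ds}{s}\right).
  \end{equation}
  Fix $t \geq m$ and suppose that $W_t \geq \ell(t)$. For $s \geq t$, the second
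  fact, the inequality $t/s \geq 1 - \log(s/t)$ and the monotonicity of $\ell$
  give
  \[
    \E(W_s \mid \Fcal_t) - \ell(s)
    \geq \ell(t) - \ell(t)\log(s/t) - \ell(s)
    \geq c(t) - c(s).
  \]
  By Tonelli's theorem and Jensen's inequality, it follows that
  \[
    \E(Z \mid \Fcal_t)
    \geq \int_t^\infty \big(2 + c(t) - c(s)\big)_+\,c'(s)\,ds
    = \int_0^2 (2 - v)\,dv = 2.
  \]
  So, almost surely, any crossing forces the nonnegative martingale
  $\E(Z \mid \Fcal_t)$ to reach two. By Ville's inequality this has probability
  at most $\E Z/2$, and \eqref{eq:EZ} completes the proof.
\end{proof}

To deduce Theorem~\ref{th:main}, take $\ell(s) := a(C + \log\log(es/m))$, so
that $\sqrt{\ell(t)/(2t)} = g_t$ and $\ell(m) = aC$. The substitution
$u = \log\log(es/m)$ has $ds/s = e^u\,du$, and since $a > 1$,
\[
  \int_m^\infty \ell(s)e^{-\ell(s)}\,\frac{ds}{s}
  = e^{-aC}\int_0^\infty a(C + u)e^{-(a-1)u}\,du
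  = e^{-aC}\left(\frac{aC}{a-1} + \frac{a}{(a-1)^2}\right).
\]
This proves \eqref{eq:main}. When $A = 0.85$ we have $a = 1.445$, and the
expression in parentheses in \eqref{eq:main} is at most
\[
  8.3 + 3.25C \leq \tfrac{50}{3}\left(\tfrac12 + 0.195C\right)
  \leq \tfrac{50}{3}\,e^{0.195C - 1/2},
\]
using $y \leq e^{y-1}$. Hence
$\beta_{0.85,C} \leq \frac{50}{3}e^{3/2}e^{-1.25C} \leq 75e^{-1.25C}$.

For \eqref{eq:io}, apply Theorem~\ref{th:general} to the restriction of the same
$\ell$ to $[m',\infty)$. The integral converges and $\ell(m') \to \infty$, so
the probability of a crossing at some time $t \geq m'$ tends to zero as
$m' \to \infty$. \qed

\medskip
We remark that the integral in \eqref{eq:general} is the one in the test of
\citet{chung}: for continuous $F$ and $\ell \uparrow \infty$, its divergence
implies that the boundary is almost surely crossed infinitely often.
Theorem~\ref{th:general} is thus a non-asymptotic form of the convergence half
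of that test.

\appendix

\section{Additional proofs}\label{sec:additional}

Fix any $\eta$ that is admissible in \eqref{eq:alpha}, with its value of
$\gamma > 1$, and let $\alpha(\eta)$ denote the expression under the infimum. If
there is no such $\eta$, then $\alpha_{A,C} = \infty$ and there is nothing to
prove.

\subsection{Proof of Proposition~\ref{th:compare}(a)}

By the definition of $\gamma$,
\[
  0 < 2\sqrt{(\eta-1)/C} = \sqrt a - \gamma\sqrt\eta
  \leq \sqrt a - \gamma \leq (a - \gamma^2)/\sqrt a.
\]
So $z := C(a - \gamma^2)$ lies in $(0, C(a-1))$, and
$\log\eta \leq \eta - 1 \leq z^2/(4aC)$. Therefore
\[
  \alpha(\eta) \geq \frac{4e^{z - aC}}{(a-1)\log\eta}
  \geq 16e^{-aC}\,\frac{aC}{a-1}\,\frac{e^z}{z^2}.
\]
We have both $e^z/z^2 \geq e^2/4$ and $e^z/z^2 \geq e/z \geq e^2/(4C(a-1))$.
Hence $\alpha(\eta) \geq 4Ke^{2-aC}$, where $K$ is the larger of $aC/(a-1)$ and
$a/(a-1)^2$. Either hypothesis in (a) gives $K \geq 1/2$, and then
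\[
  \beta_{A,C} \leq (1 + 2K)e^{2-aC} \leq 4Ke^{2-aC} \leq \alpha(\eta).
\]
Taking the infimum over $\eta$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{th:compare}(b)}

Here we borrow the epochs of \citet{HR} and the classical Chebyshev step behind
maximal inequalities such as that of \citet{james}. Keep $S_s$ and $W_s$ from
Section~\ref{sec:proof_main}, and put
\[
  s_k := m\eta^k, \qquad C_k := C + \log(1 + k\log\eta), \qquad
  Z := \sum_{k=0}^\infty \ind{W_{s_{k+1}} > \gamma^2 C_k}.
\]
Lemma~\ref{th:dkw} and comparison with an integral give
\[
  \E Z \leq 2e^{-\gamma^2 C}\sum_{k=0}^\infty (1 + k\log\eta)^{-\gamma^2}
  \leq \alpha(\eta)/2.
\]
Suppose that $\norm{\Fhat_t - F} > g_t$, where $s_k \leq t < s_{k+1}$. Let $x$
be the first point, in a fixed enumeration of $\Xcal_0$, with
$|S_t(x)| > A\sqrt{s_k C_k}$. Given $\Fcal_t$, the increment
$S_{s_{k+1}}(x) - S_t(x)$ is centered and has variance at most $(\eta-1)s_k/4$.
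By Chebyshev's inequality, its absolute value is at most $\sqrt{2(\eta-1)s_k}$
with conditional probability at least $7/8$. In that case, since $C_k \geq C$,
\[
  |S_{s_{k+1}}(x)| > \sqrt{s_k C_k}\left(A - \sqrt{2(\eta-1)/C}\right)
  = \gamma\sqrt{s_{k+1}C_k/2},
\]
so that $Z \geq 1$. Thus $\E(Z \mid \Fcal_t) \geq 7/8$ at any crossing, and
Ville's inequality bounds the crossing probability by
$\frac87\E Z \leq \frac47\alpha(\eta)$. Taking the infimum over $\eta$ completes
the proof. \qed

\end{document}
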